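\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{\textbf{Explicit Infinity-Norm Permutation Covering Codes\\
Attaining the Ball-Covering Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct explicit covering codes of permutations in the
$\ell_\infty$-metric that have asymptotically optimal rate for every
covering radius, and in which a covering codeword is found in
deterministic linear time. Earlier explicit codes lose a constant
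number of bits per symbol. With almost linear running time, we come
within a factor $2^{O(n^{1-c})}$ of the ball-covering bound, for a
constant $c>0$. For a fixed radius, and with polynomial running time,
the factor drops to $n^{O(\log n)}$. The main building block is a
deterministic polar quantizer with a worst-case guarantee.
\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{ermutations} have served as codewords since the work
of Slepian \cite{Sle65}. Once the symmetric group $S_n$ is given a
metric, one may look for many permutations that are far from each
other, or for a few that are close to all the rest. This paper concerns
the second problem. A good \emph{covering code} should be small, and it
should come with a fast algorithm that finds a codeword near any given
permutation. The benchmark for its size is the \emph{ball-covering
bound}, which is $n!$ divided by the size of a ball.

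Covering problems in $S_n$ were first studied in the Hamming metric
\cite{CamWan05,KeeKu06}. Interest in the $\ell_\infty$-metric came with
rank modulation \cite{JiaMatSchBru09,TamSch10} and with the lossy
compression of rankings \cite{WanMazWor15,FarSchBru16}. Farnoud,
Schwartz, and Bruck \cite{FarSchBru16} observed that the ball-covering
bound is attained to within a factor $O(n\log n)$, by codes that take a
search over all of $S_n$ to find. They also gave an explicit
construction. For radius $\rho n$ its rate, $\frac1n\log_2|C|$, tends to
\begin{equation}\label{eq:old}
-\rho\Big\lfloor\frac1\rho\Big\rfloor\log_2\rho
-\Big(1-\rho\Big\lfloor\frac1\rho\Big\rfloor\Big)
\log_2\Big(1-\rho\Big\lfloor\frac1\rho\Big\rfloor\Big)
\ \geq\ \log_2\frac1\rho .
\end{equation}
Karni and Schwartz \cite{KarSch18} generalized this construction to
arbitrary building blocks. Using cyclic groups, they obtained codes that
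are smaller by a sub-exponential factor and have a linear-time
covering-codeword algorithm. Wei and Zhang \cite{WeiZha19} analyzed
further groups. To the best of our knowledge, \eqref{eq:old} has
remained the best explicit rate.

That rate is far from optimal. For $\rho\leq\frac12$ there exist codes
of rate at most $\log_2\frac1{2\rho}+2\rho$ \cite{FarSchBru16}, so for
small $\rho$ nearly one bit per symbol is lost. At $\rho=\frac12$ the
rate \eqref{eq:old} is $1$, whereas the ball estimates of Schwartz and
Vontobel \cite{SchVon17} show that a rate below $0.48$ is possible.

The main contribution of this paper is to close this gap for all radii.
Let $V(n,r)$ be the size of a ball of radius $r$. We construct codes of
covering radius at most $r$ with the following parameters, where $c$
denotes a positive constant.
\begin{itemize}
\item For every $r$, the size is $2^{O(n/\log^c n)}\,n!/V(n,r)$, and a
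covering codeword is found in deterministic $O(n)$ time
(Theorem~\ref{th:linear}).
\item For every $r$ and every fixed $\varepsilon>0$, the size is
$2^{O(n^{1-c})}\,n!/V(n,r)$, and the running time is
$O(n^{1+\varepsilon})$. The algorithm is deterministic when
$r\geq n^\varepsilon$, and randomized otherwise (Theorem~\ref{th:poly}).
\item For $r=O(\log n/\log\log n)$, the size is
$n^{O(\log n)}\,n!/V(n,r)$, and the algorithm runs in deterministic
polynomial time (Theorem~\ref{th:small}).
\end{itemize}

Our building block rests on Ar{\i}kan's polarization \cite{Ari09}.
Polar codes are optimal for lossy compression of a random source
\cite{KorUrb10}, and they approach their limit at a polynomial speed
\cite{GurXia15,HasAliUrb14}. We borrow the potential-function analysis
of \cite{HasAliUrb14}, and the idea of encoding the disagreements with a
reference bit from the channel-simulation scheme of \cite{Sri24}. These
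results concern random inputs, while a covering code must handle every
input, with no coordinate out of range. We obtain such a guarantee by
letting the encoder choose the polarizing pairs, and by passing the cost
of later decisions down the recursion. Linear time then comes from
tabulating short blocks, as in Forney's concatenation \cite{For66}. The
small-radius construction is different. It merges lists along a tree, as
in Wagner's algorithm \cite{Wag02}, with one hash function per level, as
in Nisan's generator \cite{Nis92}.

Section~\ref{sec:prelim} fixes notation and quotes three known results.
Section~\ref{sec:block} develops the building block. In
Section~\ref{sec:code} we construct the codes for general radii and give
their algorithms. Section~\ref{sec:small} treats small radii, and
Section~\ref{sec:disc} lists what remains open.

\section{Notations and Definitions}\label{sec:prelim}

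We write $[m]\eqdef\{1,\dots,m\}$, which is empty for $m\leq0$.
Logarithms are to base $2$. The Shannon entropy is denoted by $H$, and
the binary entropy function by $h$. We use the standard inequalities
$\binom kj\leq2^{kh(j/k)}$ and $h(p)\leq2\sqrt{p(1-p)}$. For a
stochastic matrix $W$ with rows $W_x$, we set
$H(W)\eqdef\sum_xH(W_x)$.

The distance between $f,g\in S_n$ is
\[ d(f,g)\eqdef\max_{i\in[n]}|f(i)-g(i)|. \]
It is right invariant, so all balls of radius $r$ have the same size
$V(n,r)$. We denote
\[ \beta(n,r)\eqdef\log\frac{n!}{V(n,r)}. \]

\begin{definition}
A set $C\subseteq S_n$ is an \emph{$r$-covering code} if every
$f\in S_n$ has a \emph{covering codeword} $g\in C$, that is, one with
$d(f,g)\leq r$. The \emph{excess} of $C$ is $\log|C|-\beta(n,r)$.
\end{definition}

The ball-covering bound says that the excess is non-negative. Hence
codes with excess $o(n)$ have asymptotically optimal rate.

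Our codes are specified by sets of \emph{descriptions}, and we bound
their size by counting the descriptions. A code is \emph{explicit} if a
deterministic polynomial-time algorithm, given $n$ and $r$, recognizes
the descriptions and maps them onto the code. Running times count
operations on words of $O(\log n)$ bits, and include all preprocessing.

For $I\subseteq[n]$, the permutation $f|^I\in S_{|I|}$ is obtained from
the one-line notation of $f$ by erasing the values outside $I$ and
renaming the others in increasing order. Finally, $\cH(q,s)$ denotes the
maximum of $H(W)$ over all doubly stochastic $q\times q$ matrices with
$W(x,y)=0$ whenever $|x-y|>s$. Such matrices were used in
\cite{SchVon17} to bound the size of balls from below.

We rely on the following known results.

\begin{theorem}\label{th:known}
\begin{enumerate}
\item \cite{Ste74,Lov75} The greedy algorithm finds an $r$-covering code
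in $S_m$ of size at most $(1+\ln V(m,r))\,m!/V(m,r)$, in time polynomial
in $m!$.
\item (Convex programming \cite{GroLovSch88}.) A rational matrix $W$ as
in the definition of $\cH(q,s)$, with $H(W)\geq\cH(q,s)-1$, can be found
in deterministic time polynomial in $q$.
\item \cite{JerSinVig04} A randomized algorithm estimates the permanent
of an $m\times m$ zero-one matrix to within a factor $1\pm\delta$, with
failure probability at most $\eta$, in time polynomial in $m$,
$1/\delta$, and $\log(1/\eta)$.
\end{enumerate}
\end{theorem}

\section{The Building Block}\label{sec:block}

In this section we build a quantizer. It receives a list of
distributions and cost functions, and it produces a word that has both a
short description and a low cost. The description can be decoded without
knowing the distributions or the costs.

\begin{definition}
Let $q=2^b$, and identify $[q]$ with $\{0,1\}^b$. An \emph{item} is a
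pair $(P,c)$, where $P$ is a distribution on $[q]$ and $c$ is a cost
function on the support of $P$, both with rational values. Its
\emph{value} is
\[ \val(P,c)\eqdef\E_Pc+b-H(P). \]
A word $y$ is \emph{feasible} for a list of items $(P_i,c_i)$ if
$P_i(y_i)>0$ for all $i$.
\end{definition}

A \emph{decoder} is a polynomial-time procedure that reads a binary
string from left to right, stops by itself, and outputs a word. The
string $w$ that it has read is a \emph{description} of that word, and
its length is denoted by $|w|$.

We begin with the binary case. For a distribution $P$ on $\{0,1\}$, and
for $z\in[0,1]$, define
\[ z(P)\eqdef2\sqrt{P(0)P(1)},\qquad \phi(z)\eqdef(z(1-z))^{1/4}. \]
The function $\phi$ is concave, and
$|\phi(z)-\phi(z')|\leq|z-z'|^{1/4}$. We fix $\lambda\eqdef0.9994$. The
first lemma is a version of a standard estimate \cite{HasAliUrb14}.

\begin{lemma}\label{lem:polar}
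Let $Z_1,Z_2$ be independent random variables in $[0,1]$, each with mean
$z$. Set $z^+\eqdef\E[Z_1Z_2]$ and
$z^-\eqdef\E\sqrt{Z_1^2+Z_2^2-Z_1^2Z_2^2}$. Then
\[ \phi(z^-)+\phi(z^+)\leq2\lambda\phi(z). \]
\end{lemma}
\begin{IEEEproof}
The function under the expectation in $z^-$ is convex in each variable.
Jensen's inequality bounds its mean from below, and its chord bounds it
above by $Z_1+Z_2-Z_1Z_2$. Thus
$z\sqrt{2-z^2}\leq z^-\leq z(2-z)$, and so
\[ 1-z^-\leq\frac{(1-z^2)^2}{1+z\sqrt{2-z^2}}\leq(1-z)^2(1+z). \]
Since $z^+=z^2$, we obtain
$\phi(z^+)^2+\phi(z^-)^2\leq S\phi(z)^2$, where
\[ S\eqdef\sqrt{z(1+z)}+\sqrt{(2-z)(1-z^2)}. \]
Factoring out $\sqrt{1+z}$ and applying the Cauchy--Schwarz inequality
gives $S^2\leq(1+z)(3-z)=4-(1-z)^2$. This is at most $3.99$ when
$z\leq0.9$. When $z\geq0.9$ we have $S\leq\sqrt2+\sqrt{0.209}<1.9$. In
both cases,
$\phi(z^-)+\phi(z^+)\leq\sqrt{2S}\,\phi(z)\leq2\lambda\phi(z)$.
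\end{IEEEproof}

\begin{lemma}\label{lem:binary}
Let $k=2^\kappa$ and $0\leq t\leq\kappa$. There are a decoder for
$\{0,1\}^k$ and a deterministic polynomial-time algorithm with the
following property. Given any $k$ binary items $(P_i,c_i)$, the
algorithm finds a description $w$ of a feasible word $y$ such that
\begin{equation}\label{eq:binary}
|w|+\sum_ic_i(y_i)\leq\sum_i\val(P_i,c_i)
+2k\lambda^t\phi(\bar z)+E(t,k),
\end{equation}
where $\bar z\eqdef\frac1k\sum_iz(P_i)$ and
$E(t,k)=O(2^{t/4}k^{3/4})$.
\end{lemma}
\begin{IEEEproof}
We use induction on $t$. Write $z_i\eqdef z(P_i)$.

\emph{The case $t=0$.} A description consists of a bit $\zeta$, the
number $j$ of coordinates with $y_i\neq\zeta$, and the rank of this set
of coordinates among all $j$-subsets. Its length is at most
$kh(j/k)+O(\log2k)$. The algorithm minimizes the left-hand side of
\eqref{eq:binary} over all descriptions of feasible words. This is done
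by trying each $\zeta$ and $j$, and choosing first the coordinates that
must differ from $\zeta$ and then the cheapest of those that may.

To bound the minimum, choose $\zeta$ uniformly at random, and let
$y_i\neq\zeta$ with conditional probability
$\max\{0,1-2P_i(\zeta)\}$. Then $y_i$ has distribution $P_i$, and
\[ \E\frac jk=\delta\eqdef\frac1k\sum_i\Big|P_i(1)-\frac12\Big|. \]
By the concavity of $h$, the minimum is at most
$\sum_i\E_{P_i}c_i+kh(\delta)+O(\log2k)$. With
$\bar H\eqdef\frac1k\sum_iH(P_i)$, it therefore suffices to show that
\[ h(\delta)\leq1-\bar H+2\phi(\bar z). \]
If $\bar z\leq\frac12$, this follows from
$\bar H\leq\bar z\leq\phi(\bar z)$. Suppose $\bar z\geq\frac12$. Since
$z_i=\sqrt{1-4(P_i(1)-\frac12)^2}$, concavity gives
$\bar z\leq\sqrt{1-4\delta^2}\leq1-2\delta^2$. Hence
\[ h(\delta)\leq2\sqrt\delta\leq2\Big(\frac{1-\bar z}2\Big)^{1/4}
\leq2\phi(\bar z). \]

\emph{The case $t\geq1$.} Index the items by $\F_2^\kappa$. A non-zero
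$\sigma\in\F_2^\kappa$ splits them into the $k/2$ pairs $\{i,i'\}$ with
$i'=i+\sigma$, where $i$ is the lexicographically smaller index. For
each pair, let $Y_i\sim P_i$ and $Y_{i'}\sim P_{i'}$ be independent. Let
$P^-$ be the distribution of $U\eqdef Y_i\oplus Y_{i'}$. For $u$ in its
support, let $P^+_u$ be the distribution of $Y_{i'}$ given $U=u$, and
set
\[ c^+_u(v)\eqdef c_i(u\oplus v)+c_{i'}(v). \]
Direct calculation gives
\[ z(P^-)=\sqrt{z_i^2+z_{i'}^2-z_i^2z_{i'}^2},\qquad
\E\,z(P^+_U)=z_iz_{i'}. \]
Let $z^-_\sigma$ and $z^+_\sigma$ be the averages of these two
quantities over the pairs.

Each pair of distinct indices occurs for exactly one $\sigma$. Thus the
average of $z^\pm_\sigma$ over $\sigma$ is within $1/k$ of the number
$z^\pm$ of Lemma~\ref{lem:polar}, where $Z_1$ and $Z_2$ are drawn
uniformly and independently from the list $(z_i)$. The algorithm chooses
$\sigma$ to minimize $\phi(z^-_\sigma)+\phi(z^+_\sigma)$. By the
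concavity of $\phi$ and Lemma~\ref{lem:polar},
\begin{equation}\label{eq:sigma}
\phi(z^-_\sigma)+\phi(z^+_\sigma)\leq2\lambda\phi(\bar z)+O(k^{-1/4}).
\end{equation}

Let $\tau$ be the tangent to $\phi$ at a point of
$\{\frac1k,\dots,\frac{k-1}k\}$ that lies within $2/k$ of $z^+_\sigma$.
Its slope is $O(k^{3/4})$ in absolute value, so
\begin{equation}\label{eq:tau}
\phi\leq\tau\ \text{ on }[0,1],\qquad
\tau(z^+_\sigma)\leq\phi(z^+_\sigma)+O(k^{-1/4}).
\end{equation}
For each pair, define
\[ c^-(u)\eqdef\val(P^+_u,c^+_u)+2\lambda^{t-1}\tau(z(P^+_u)). \]
This is the cost that the choice of $u$ imposes on later decisions. As
$\tau$ is affine, the chain rule for entropy gives
\begin{equation}\label{eq:chain}
\val(P^-,c^-)=\val(P_i,c_i)+\val(P_{i'},c_{i'})
+2\lambda^{t-1}\tau(z_iz_{i'}).
\end{equation}

The algorithm now makes two recursive calls with parameters
$(t-1,k/2)$. The first, on the items $(P^-,c^-)$, yields a description
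$w^-$ and a bit $u$ for each pair. The second, on the resulting items
$(P^+_u,c^+_u)$, yields a description $w^+$ and a bit $v$ for each pair.
We set $y_i\eqdef u\oplus v$ and $y_{i'}\eqdef v$, which gives a
feasible word. Its description is the concatenation of $\sigma$, $w^-$,
and $w^+$, from which the decoder recovers $y$ recursively.

Write $E'\eqdef E(t-1,k/2)$. By induction, and since $\phi\leq\tau$, the
second call satisfies
\[ |w^+|+\sum_ic_i(y_i)\leq\sum_{\text{pairs}}c^-(u)+E'. \]
By induction and \eqref{eq:chain}, the first call satisfies
\[ |w^-|+\sum_{\text{pairs}}c^-(u)\leq\sum_i\val(P_i,c_i)
+k\lambda^{t-1}\big(\tau(z^+_\sigma)+\phi(z^-_\sigma)\big)+E'. \]
Adding these, and using \eqref{eq:sigma} and \eqref{eq:tau}, we obtain
\eqref{eq:binary} with $E(t,k)=2E'+O(k^{3/4})$. Hence
\[ E(t,k)=O\Big(\sum_{j=0}^t2^j(k/2^j)^{3/4}\Big)=O(2^{t/4}k^{3/4}). \]

It remains to discuss the arithmetic. Probabilities are stored exactly,
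as pairs of integer weights. The costs $c^-$, and the quantities
compared when choosing $\sigma$, are evaluated to within $1/k$, which
adds $O(1)$ to $E(t,k)$ in each call. At each level the length of the
numbers at most doubles, up to an additive $O(\log k)$. There are at
most $2k$ calls, so the running time is polynomial.
\end{IEEEproof}

\begin{theorem}\label{th:quant}
There is a constant $\gamma>0$ for which the following holds. For all
powers of two $k$ and $q=2^b$, there are a decoder for $[q]^k$ and a
deterministic polynomial-time algorithm that, given any $k$ items, finds
a description $w$ of a feasible word $y$ with
\[ |w|+\sum_ic_i(y_i)\leq\sum_i\val(P_i,c_i)+O(bk^{1-\gamma}). \]
\end{theorem}
\begin{IEEEproof}
For $b=1$, take $t=\lfloor\frac12\log k\rfloor$ in
Lemma~\ref{lem:binary}. For $b>1$ we use induction. Given an item
$(P,c)$, let $P'$ be the distribution of the first bit. Let $(P_u,c_u)$
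be the item on the other $b-1$ bits obtained by conditioning the first
bit to be $u$, and set $c'(u)\eqdef\val(P_u,c_u)$. The chain rule gives
$\val(P',c')=\val(P,c)$. Apply the binary case to the items $(P',c')$,
with costs rounded to within $1/k$. Then apply the induction hypothesis
to the resulting items $(P_u,c_u)$, and add the two inequalities.
\end{IEEEproof}

By decreasing $\gamma$, we may assume that $1/\gamma$ is an integer.

Our codewords have to be permutations, so we must also control how often
each symbol occurs. The freedom to choose the costs allows this.

\begin{lemma}\label{lem:block}
Let $q=2^b$ be sufficiently large, and let $\ell\eqdef q^{5+1/\gamma}$.
There are a decoder for $[q]^\ell$ and a deterministic polynomial-time
algorithm that, given a rational stochastic $q\times q$ matrix $W$ and a
word $x\in[q]^\ell$, finds a description $w$ of a word $y$ such that
\begin{enumerate}
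\item $W(x_i,y_i)>0$ for all $i$;
\item $|w|\leq\sum_i(b-H(W_{x_i}))+O(\ell b/q)$;
\item $\big\|\sum_i(\mathbf 1_{y_i}-W_{x_i})\big\|_1\leq\ell/q$, where
$\mathbf 1_y$ denotes the $y$th unit vector.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Set $k\eqdef q^{1/\gamma}$ and $\eta\eqdef1/(kq)$, and process $x$ in
batches of $k$ coordinates. Let $e$ be the sum of
$\mathbf 1_{y_i}-W_{x_i}$ over the batches already processed. For the
next batch, apply Theorem~\ref{th:quant} with $P_i=W_{x_i}$ and
$c_i(y)=2\eta e(y)$. If this produces a description $w'$ and adds
$\Delta$ to $e$, then
\[ |w'|+2\eta\langle e,\Delta\rangle
\leq\sum_{i\text{ in the batch}}(b-H(W_{x_i}))+O(kb/q). \]
Also, $\eta\|\Delta\|_2^2\leq2\eta k^2=2k/q$. Summing over the batches,
the concatenated description $w$ and the final vector $e$ satisfy
\[ |w|+\eta\|e\|_2^2\leq\sum_i(b-H(W_{x_i}))+O(\ell b/q). \]
This proves the second claim. The right-hand side is $O(\ell b)$, so
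\[ \|e\|_1^2\leq q\|e\|_2^2=O(q^2k\ell b)=O(\ell^2b/q^3), \]
which proves the third claim for large $q$. The first claim is
feasibility.
\end{IEEEproof}

\section{Codes Constructed from the Building Block}\label{sec:code}

Throughout this section, $q$ is a sufficiently large power of four,
$b=\log q$, and $\ell$ is as in Lemma~\ref{lem:block}. We set
$a\eqdef7+1/\gamma$, so that $q^a\geq2q\ell$.

\subsection{Estimates of the Ball-Covering Bound}

We never need the value of $\beta(n,r)$. The following two lemmas
compare it with the quantities that appear in our constructions.

\begin{lemma}\label{lem:ball}
For all positive integers $n$, $n'$, and $r$,
\[ V(n+1,r)\leq(\min\{n,r\}+1)V(n,r),\qquad
V(n+n',r)\leq4^rV(n,r)V(n',r). \]
In particular, $\beta(n,r)$ is non-decreasing in $n$.
\end{lemma}
\begin{IEEEproof}
Let $\pi\in S_{n+1}$ be within distance $r$ of the identity. Delete its
last entry $v$. If $v\neq n+1$, also replace the value $n+1$ by $v$. In
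that case both $v$ and its new position lie in $\{n+1-r,\dots,n\}$, so
the result is always within distance $r$ of the identity of $S_n$.
Together with $v$, which has $\min\{n,r\}+1$ possible values, it
determines $\pi$.

Now let $\pi\in S_{n+n'}$ be within distance $r$ of the identity. Define
$X\eqdef\{i\leq n:\pi(i)>n\}$ and $X'\eqdef\{i>n:\pi(i)\leq n\}$. These
sets have equal size. Both $X$ and $\pi(X')$ lie in $\{n-r+1,\dots,n\}$,
and both $X'$ and $\pi(X)$ lie in $\{n+1,\dots,n+r\}$. Give the
positions in $X$ the values $\pi(X')$, and those in $X'$ the values
$\pi(X)$, preserving the relative order of the entries within each of
$X$ and $X'$. The new permutation maps $[n]$ to itself and is within
distance $r$ of the identity. Together with $(X,X')$, for which there
are at most $4^r$ choices, it determines $\pi$.
\end{IEEEproof}

\begin{lemma}\label{lem:entropy}
Let $n\geq q^4$, $4n/q\leq r<n$, and $s\eqdef\lfloor qr/n\rfloor-3$.
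Then
\[ n\Big(b-\frac{\cH(q,s)}q\Big)\leq\beta(n,r)
+O\Big(\frac{n^2b}{qr}\Big). \]
\end{lemma}
\begin{IEEEproof}
Set $p\eqdef\lceil r/s\rceil$ and $q'\eqdef\lfloor n/p\rfloor$. Then
$p\geq n/q$ and $1\leq q'\leq q$. Split $[pq']$ into $q'$ intervals of
length $p$. For $\pi\in S_{pq'}$ within distance $r$ of the identity,
let $T(x,y)$ count the elements of the $x$th interval that are mapped
into the $y$th. Since $r\leq sp$, the matrix $T/p$ is doubly stochastic
and vanishes when $|x-y|>s$. The number of permutations with a given $T$
is at most
\[ (p!)^{q'}\prod_x\frac{p!}{\prod_yT(x,y)!}
\leq(p!)^{q'}2^{p\cH(q',s)}. \]
There are at most $(n+1)^{q^2}$ matrices $T$. Moreover,
$(pq')!/(p!)^{q'}\geq(q')^{pq'}(n+1)^{-q}$, because this is the largest
term in the multinomial expansion of $(q')^{pq'}$. Writing
$G(j)\eqdef j\log j-\cH(j,s)\geq0$, we get from Lemma~\ref{lem:ball}
that
\[ \beta(n,r)\geq\beta(pq',r)\geq\frac nqG(q')-2q^2\log(n+1). \]

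Appending an identity block to a matrix shows that
$\cH(q,s)\geq\cH(q',s)$. Therefore $G(q)\leq G(q')+O((q-q')b)$. Using
$p\leq r/s+1$ and $qr/n-4\leq s\leq qr/n$, we also have
\[ \frac{q'}q\geq\frac{ns}{qr}\Big(1-\frac sr\Big)-\frac1q
\geq1-\frac{4n}{qr}-\frac qn-\frac1q=1-O\Big(\frac n{qr}\Big). \]
Finally, $q^2\log(n+1)=O(nb/q)$ because $n\geq q^4$. Together these
give $\frac nqG(q)\leq\beta(n,r)+O(n^2b/(qr))$, as claimed.
\end{IEEEproof}

\subsection{Code Construction and Parameters}

For $y\in[q]^n$, let $\rk(y)\in S_n$ be the permutation whose $i$th
entry is the rank of $y_i$ in $y$, with ties broken by position.

\begin{construction}\label{con:main}
Let $n$ and $L$ be positive integers. Take any $\lceil n/\ell\rceil$
descriptions for the decoder of Lemma~\ref{lem:block}, of total length
at most $L$. Concatenate the words they describe, and let $y$ consist of
the first $n$ symbols. The code $C_{n,L}$ is the set of all permutations
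$\rk(y)$ obtained in this way.
\end{construction}

The decoder stops by itself, so the concatenated descriptions form a
prefix-free set, and $|C_{n,L}|\leq2^L$. The construction does not
mention a radius. Only the choice of $L$ will depend on it.

\begin{lemma}\label{lem:main}
Let $n\geq q^a$ and $4n/q\leq r<n$. In time $q^{O(1)}$ one can compute a
matrix $W$ and an integer $L$ such that $C_{n,L}$ is an $r$-covering
code with excess $O(n^2b/(qr))$. A covering codeword is found by
$\lceil n/\ell\rceil$ calls to the algorithm of Lemma~\ref{lem:block}
with this $W$, and $O(n)$ further operations.
\end{lemma}
\begin{IEEEproof}
Let $s$ be as in Lemma~\ref{lem:entropy}, and let $W$ be given by part~2
of Theorem~\ref{th:known}. For $f\in S_n$, set
$x_i\eqdef\lceil qf(i)/n\rceil$. Each symbol of $[q]$ occurs in $x$ a
number of times that differs from $n/q$ by less than $1$. Pad $x$
arbitrarily to a multiple of $\ell$, and apply Lemma~\ref{lem:block} to
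each block. Let $y$ be the first $n$ output symbols, and compute
$g\eqdef\rk(y)$ by counting sort.

The total length of the descriptions is at most
\[ n\Big(b-\frac{H(W)}q\Big)+qb+O(\ell b)+O\Big(\frac{nb}q\Big)
=n\Big(b-\frac{H(W)}q\Big)+O\Big(\frac{nb}q\Big). \]
We take $L$ to be an integer upper bound of this form. It does not
depend on $f$, and $g\in C_{n,L}$. The bound on the excess follows from
Lemma~\ref{lem:entropy}.

It remains to bound $d(f,g)$. Since $W$ is doubly stochastic, for every
$j\in[q]$ the sum $\sum_{i\in[n]}\sum_{v\leq j}W(x_i,v)$ is within $q$
of $jn/q$. The third claim of Lemma~\ref{lem:block} applies to the
complete blocks, and the padded block contributes an error of at most
$\ell$. Hence
\[ \Big|\,|\{i\in[n]:y_i\leq j\}|-\frac{jn}q\Big|
\leq q+\frac nq+\ell\leq\frac{2n}q. \]
It follows that
\[ (y_i-3)\frac nq<g(i)\leq(y_i+2)\frac nq,\qquad
(x_i-1)\frac nq<f(i)\leq x_i\frac nq. \]
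As $W(x_i,y_i)>0$, we have $|x_i-y_i|\leq s$. Thus
$d(f,g)\leq(s+3)n/q\leq r$.
\end{IEEEproof}

Lemma~\ref{lem:main} is effective when $r$ is comparable to $n$. For
smaller radii we use the construction of Karni and Schwartz
\cite{KarSch18}, in a form that allows the blocks to be covered jointly.

\begin{construction}\label{con:blocks}
Let $K\in[n]$, $m\eqdef\lfloor n/K\rfloor$, and
$I_j\eqdef\{(j-1)m+1,\dots,jm\}$ for $j\in[K]$. Given
$\cC\subseteq S_m^K$, define
\[ C\eqdef\{g\in S_n:(g|^{I_1},\dots,g|^{I_K})\in\cC\}. \]
\end{construction}

\begin{lemma}\label{lem:blocks}
Suppose that for every $(f_1,\dots,f_K)\in S_m^K$ there is
$(g_1,\dots,g_K)\in\cC$ with $d(f_j,g_j)\leq r$ for all $j$. Then the
code of Construction~\ref{con:blocks} is an $r$-covering code with
excess at most
\[ \log|\cC|-K\beta(m,r)+3r(K-1). \]
Finding a covering codeword takes one search in $\cC$ and $O(n)$ further
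operations.
\end{lemma}
\begin{IEEEproof}
Given $f$, compute all the $f_j\eqdef f|^{I_j}$ in one pass, and find
the $g_j$. In the $u$th position from the left that holds a value of
$I_j$, replace $(j-1)m+f_j(u)$ by $(j-1)m+g_j(u)$. The result is a
codeword within distance $r$ of $f$.

We have $|C|=n!\,|\cC|/(m!)^K$. Since $n-Km\leq K-1$,
Lemma~\ref{lem:ball} gives
\[ V(n,r)\leq(r+1)^{K-1}4^{r(K-1)}V(m,r)^K\leq2^{3r(K-1)}V(m,r)^K, \]
and the bound on the excess follows.
\end{IEEEproof}

A codeword of Construction~\ref{con:blocks} is described by an element
of $\cC$, together with one of the $n!/(m!)^K$ ways of assigning
positions to the sets $I_j$ and to the remaining values. Thus $C$ is
explicit whenever $\cC$ is.

\subsection{Covering-Codeword Algorithms}

We now choose the parameters. Assume $n\geq q^{a+1}$, and distinguish
two cases.

\emph{Case A: $r\geq q^a$.} Take
$K\eqdef\max\{1,\lfloor n/(r\sqrt q)\rfloor\}$ in
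Construction~\ref{con:blocks}. Then $r<m\leq2r\sqrt q$, so
Lemma~\ref{lem:main} applies to length $m$, and gives excess
$O(mb/\sqrt q)$. Let $\cC$ be the $K$th power of that code. Since
$3r(K-1)\leq3n/\sqrt q$, we get an explicit $r$-covering code with
excess
\begin{equation}\label{eq:caseA}
O(nb/\sqrt q).
\end{equation}
Its covering-codeword algorithm makes $O(n/\ell)$ calls to
Lemma~\ref{lem:block}, all with the same matrix $W$.

\emph{Case B: $r<q^a$.} Take $K\eqdef\lfloor n/q^{a+1}\rfloor$. Then
$q^{a+1}\leq m\leq2q^{a+1}$, and the excess is at most
\begin{equation}\label{eq:caseB}
\log|\cC|-K\beta(m,r)+3n/q.
\end{equation}
The next two theorems use different choices of $\cC$ in this case.

\begin{theorem}\label{th:linear}
There is a constant $c>0$ such that, for all $1\leq r<n$, there is an
explicit $r$-covering code $C\subseteq S_n$ with
\[ |C|\leq2^{O(n/\log^cn)}\,\frac{n!}{V(n,r)}, \]
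in which a covering codeword is found in deterministic $O(n)$ time.
\end{theorem}
\begin{IEEEproof}
We may assume that $n$ is large. Let $q$ be the largest power of four
not exceeding $(\log n)^{1/(a+2)}$.

In Case A we have $\ell b=o(\log n)$. Hence the outputs of
Lemma~\ref{lem:block} on all $q^\ell$ inputs can be tabulated in time
$n^{o(1)}$, after which each call takes $O(\ell)$ operations. The excess
is given by \eqref{eq:caseA}.

In Case B we have $m\log m=o(\log n)$. By part~1 of
Theorem~\ref{th:known}, in time $n^{o(1)}$ we can find an $r$-covering
code in $S_m$ with excess $O(\log m)$, and tabulate a covering codeword
for every element of $S_m$. Let $\cC$ be its $K$th power. By
\eqref{eq:caseB}, the excess is $O(K\log m+n/q)=O(n/q)$.

In both cases the running time is $O(n)$, and any $c<1/(2a+4)$ will do.
\end{IEEEproof}

The constants in Theorem~\ref{th:linear} do not depend on $r$. In
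particular, for $r=\lfloor\rho n\rfloor$ and any $\rho\in(0,1)$, the
rate of these codes exceeds the best possible rate by $o(1)$.

Dispensing with the tables allows $q$ to be a power of $n$.

\begin{theorem}\label{th:poly}
For every fixed $\varepsilon>0$ there is $c>0$ such that, for all
$1\leq r<n$, there is an $r$-covering code $C\subseteq S_n$ with
\[ |C|\leq2^{O(n^{1-c})}\,\frac{n!}{V(n,r)}, \]
in which a covering codeword is found in time $O(n^{1+\varepsilon})$.

If $r\geq n^\varepsilon$, the code is explicit and the algorithm is
deterministic. Otherwise, the code is explicit given one integer
parameter, which is found with high probability in randomized polynomial
time. Given this parameter the algorithm never errs, and the time bound
holds in expectation for every input.
\end{theorem}
\begin{IEEEproof}
Let $q$ be the largest power of four not exceeding $n^\theta$. We choose
$\theta>0$ so small that $q^a$, and each quantity $q^{O(1)}$ below, is
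at most $n^{\min\{\varepsilon,1/2\}}$. Case A includes all
$r\geq n^\varepsilon$. It has running time $nq^{O(1)}$ and excess
\eqref{eq:caseA}, as required.

Consider Case B. Represent each element of $S_m$ by its lexicographic
rank, written with $B\eqdef\lceil\log m!\rceil$ bits. Let $k$ be the
least power of two with $k^\gamma\geq B$. We cover $k$ permutations
$f_1,\dots,f_k\in S_m$ at a time.

For a binary string $u$, let $N_j(u)$ be the number of permutations
within distance $r$ of $f_j$ whose representation begins with $u$. The
permutations with prefix $u$ form a lexicographic interval. Such an
interval is a disjoint union of at most $m^2$ sets, each obtained by
prescribing some initial entries. Thus $N_j(u)$ is a sum of at most
$m^2$ permanents of zero-one matrices. We can decide whether it vanishes
by bipartite matching, and otherwise estimate it by part~3 of
Theorem~\ref{th:known}.

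The covering permutations are built in $B$ rounds, each of which adds
one bit to every representation. Let $u_j$ be the current prefix of the
$j$th one, and maintain $N_j(u_j)>0$. From the estimates we form a
distribution $P_j$ on $\{0,1\}$, supported on the bits $y$ with
$N_j(u_jy)>0$. In time $q^{O(1)}$ we can ensure that, with probability
at least $\frac12$, all rounds and all $j$ and $y$ satisfy
\[ P_j(y)\leq2^{1/B}\,\frac{N_j(u_jy)}{N_j(u_j)}. \]
Apply Theorem~\ref{th:quant} with $c_j\eqdef-\log P_j$, rounded to
within $1/k$. Before rounding, each of these items has value $1$. Hence
the description produced in this round has length at most
\[ \sum_j\big(1+\log P_j(y_j)\big)+O(k^{1-\gamma}). \]

After $B$ rounds, feasibility ensures that the $j$th string represents a
permutation within distance $r$ of $f_j$. Moreover, the ratios
$N_j(u_jy_j)/N_j(u_j)$ multiply over the rounds to $1/V(m,r)$. So, with
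probability at least $\frac12$, the total length is at most
\[ k\big(B+1-\log V(m,r)\big)+O(Bk^{1-\gamma})
=k\big(\beta(m,r)+O(1)\big). \]
Let $L$ be an integer upper bound of this form. It is obtained from one
estimate of the permanent $V(m,r)$, and is the parameter in the
statement. The code for a batch consists of all $k$-tuples of
permutations that have a description of length at most $L$. The
algorithm repeats a batch until its description is that short.

Let $\cC$ be the product of $\lceil K/k\rceil$ such codes, with the
surplus coordinates deleted. Then
\[ \log|\cC|-K\beta(m,r)=O(K+kB)=O(n/q). \]
The claim follows from \eqref{eq:caseB}, and the expected running time
is $nq^{O(1)}$.
\end{IEEEproof}

\section{Codes with a Small Radius}\label{sec:small}

For fixed $r$ the ball is exponentially large, and Lemma~\ref{lem:blocks}
charges for every boundary between blocks. In this section we avoid the
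boundaries, and reduce the excess to $O(\log^2n)$. We assume
$1\leq r=O(\log n/\log\log n)$, so that
\[ \Gamma\eqdef(2r+1)^{4r},\qquad\Lambda\eqdef24n^3\Gamma \]
are both polynomial in $n$. Note that $16^r\leq\Gamma$.

We use the familiar transfer-matrix description of a ball (see, e.g.,
\cite{Sch09}). A \emph{state at $u$}, for $0\leq u\leq n$, is a set
$X\subseteq[n]$ of size $u$ with $[u-r]\subseteq X\subseteq[u+r]$. There
are at most $4^r$ states at each $u$. Let $J=\{u+1,\dots,v\}$, and let
$X\subseteq Y$ be states at $u$ and $v$. A \emph{segment on $J$ from $X$
to $Y$} is a bijection $\pi:J\to Y\setminus X$ with $|\pi(i)-i|\leq r$
for all $i\in J$. We denote their number by $T_J(X,Y)$, and set it to
$0$ if $X\not\subseteq Y$. The matrix $T_{[n]}$ has the single entry
$V(n,r)$. Let $M_J$ be the largest entry of $T_J$.

\begin{lemma}\label{lem:transfer}
If an interval $J$ is the union of consecutive intervals $J_1$ and
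$J_2$, then $T_J=T_{J_1}T_{J_2}$. If $M_J>\Gamma$, then every entry of
$T_J$ is at least $M_J/\Gamma$.
\end{lemma}
\begin{IEEEproof}
Let $\pi$ be a segment on $J$ from $X$ to $Y$, and let $v=\max J_1$. The
set $X\cup\pi(J_1)$ has size $v$ and lies in $[v+r]$. It contains
$[v-r]$, since $Y$ does and all elements of $\pi(J_2)$ exceed $v-r$. It
is therefore a state, and $\pi$ splits into two segments. Conversely,
two segments that meet at a common state form a segment. This proves the
first claim.

Always $M_J\leq(2r+1)^{|J|}$. Suppose $J=\{u+1,\dots,u+2r\}$, and let
$X$ and $Y$ be any states at its ends. Then
$X\subseteq[u+r]\subseteq Y$, and the $j$th smallest element of
$Y\setminus X$ lies between $u+j-r$ and $u+j+r$. So the increasing
bijection is a segment, and all entries of $T_J$ lie in
$[1,\sqrt\Gamma]$.

If $M_J>\Gamma$, then $|J|>4r$. Splitting off $2r$ elements at each end
writes $T_J$ as a product of three matrices, with the entries of the
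outer two in $[1,\sqrt\Gamma]$. If $S$ is the sum of the entries of the
middle one, every entry of $T_J$ lies in $[S,\Gamma S]$.
\end{IEEEproof}

Fix a balanced binary tree of intervals, with root $[n]$, leaves
$\{1\},\dots,\{n\}$, and height $D=\lceil\log n\rceil$. For a leaf
$J=\{i\}$, set $P_J\eqdef1$ and $R_J\eqdef n-i+1$. For a node $J$ with
children $J_1$ and $J_2$, let $Q_J$ be the largest power of two such
that
\[ M_J\geq\Gamma\Lambda\,Q_JP_{J_1}P_{J_2}, \]
or $Q_J\eqdef1$ if there is none. Then set
\[ P_J\eqdef Q_JP_{J_1}P_{J_2},\qquad
R_J\eqdef\lceil R_{J_1}R_{J_2}/Q_J\rceil. \]
These numbers are computable in polynomial time. By the definitions and
Lemma~\ref{lem:transfer},
\begin{equation}\label{eq:PQ}
M_J<2\Gamma\Lambda P_J,\qquad Q_J\leq4^r(2\Gamma\Lambda)^2,\qquad
Q_J>1\ \Longrightarrow\ \min_{X,Y}T_J(X,Y)\geq\Lambda P_J.
\end{equation}

Let $\nu=O(\log n)$ be the least integer with
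$2^\nu\geq n^2\Lambda\max_JQ_J^2$. For an integer $0\leq x<2^{n^2}$, let
$p_x$ be the polynomial over $\F_2$ whose coefficients are the binary
digits of $x$. A \emph{hash function} is a map
\[ \psi(x)=\alpha\,p_x(\xi)+\alpha',\qquad
\alpha,\alpha',\xi\in\F_{2^\nu}, \]
whose values are read as $\nu$-bit integers. If $\alpha,\alpha',\xi$ are
uniformly random, then each value of $\psi$ is uniform. The values at
$x\neq x'$ are independent given any $\xi$ with
$p_x(\xi)\neq p_{x'}(\xi)$, and fewer than $n^2$ choices of $\xi$ fail
this condition.

\begin{construction}\label{con:tree}
Choose hash functions $\psi_1,\dots,\psi_D$, and give the root a
non-negative integer label smaller than $R_{[n]}$. An internal node $J$
of height $j$, with label $x'$, computes
\[ x=Q_Jx'+(\psi_j(x')\bmod Q_J). \]
It gives the label $\lfloor x/R_{J_2}\rfloor$ to $J_1$, and the label
$x\bmod R_{J_2}$ to $J_2$. Discard the choice if some node $J$ receives
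a label that is not smaller than $R_J$. Otherwise there is a unique
$g\in S_n$ such that, for every $i$, the label of leaf $i$ equals
\[ |\{i'>i:g^{-1}(i')<g^{-1}(i)\}|. \]
The code consists of all such $g$.
\end{construction}

\begin{theorem}\label{th:small}
For $1\leq r=O(\log n/\log\log n)$, Construction~\ref{con:tree} gives an
explicit $r$-covering code of size at most
\[ n^{O(\log n)}\,\frac{n!}{V(n,r)}, \]
in which a covering codeword is found in deterministic polynomial time.

If $(\psi_1,\dots,\psi_D)$ is restricted to a list of $n^2$ independent
uniformly random sequences, then the size is at most
$n^{O(1)}n!/V(n,r)$. With probability $1-o(1)$, this smaller code is
also $r$-covering and has such an algorithm.
\end{theorem}
\begin{IEEEproof}
Fix $f\in S_n$. Going up the tree, we \emph{keep} some of the segments
at each node and label them. At a leaf $\{i\}$ all segments are kept,
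and a segment $\pi$ that starts at $X$ gets the label
\[ |\{v\in[n]\setminus X:f^{-1}(v)<f^{-1}(\pi(i))\}|. \]
At an internal node $J$ of height $j$, a \emph{candidate} is a segment
whose two parts were kept. If their labels are $x_1$ and $x_2$, its
\emph{number} is $x\eqdef x_1R_{J_2}+x_2$. The candidate is kept, with
label $x'\eqdef\lfloor x/Q_J\rfloor$, if
\[ x\equiv\psi_j(x')\pmod{Q_J}. \]

This reverses the rule of Construction~\ref{con:tree}. In particular,
the number of a candidate determines its leaf labels, and these,
together with $f$ and the starting state, determine the candidate. So
distinct candidates with the same starting state have distinct numbers.
If a segment $\pi$ is kept at the root, its leaf labels are those of
$g\eqdef\pi^{-1}f$. Then $g$ is a codeword, and $d(f,g)\leq r$.

Call a node $J$ \emph{good} if, for all states $X$ and $Y$, the number
of kept segments from $X$ to $Y$ lies between
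\[ \Big(1-\frac1{2n}\Big)^{|J|-1}\frac{T_J(X,Y)}{P_J}
\quad\text{and}\quad
\Big(1+\frac1{2n}\Big)^{|J|-1}\frac{T_J(X,Y)}{P_J}. \]
The two powers lie between $\frac12$ and $2$. Leaves are good, and a
good root has a kept segment.

Fix $\psi_1,\dots,\psi_{j-1}$, and suppose all nodes of height less than
$j$ are good. Consider a node $J$ of height $j$ and a pair of states
$X,Y$, and let $N$ be the number of candidates. By
Lemma~\ref{lem:transfer}, $\mu\eqdef N/Q_J$ satisfies the two displayed
bounds with the exponent $|J|-2$. If $Q_J=1$, all candidates are kept,
and $J$ is good.

If $Q_J>1$, then $\mu\geq\Lambda/2$ by \eqref{eq:PQ}. For a random
$\psi_j$, each candidate is kept with probability $1/Q_J$. Two
candidates with the same $x'$ are never both kept. Two with different
$x'$ are both kept with probability at most $Q_J^{-2}+n^2/2^\nu$. Thus
the number of kept segments has mean $\mu$ and variance at most
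\[ \mu+\frac{N^2n^2}{2^\nu}\leq\mu+\frac{\mu^2}\Lambda
\leq\frac{3\mu^2}\Lambda. \]
By Chebyshev's inequality, it differs from $\mu$ by more than $\mu/(2n)$
with probability at most $12n^2/\Lambda$. The whole tree has at most
$n16^r\leq n\Gamma$ triples $(J,X,Y)$ with $J$ internal, and
\begin{equation}\label{eq:half}
n\Gamma\cdot\frac{12n^2}\Lambda=\frac12.
\end{equation}
Hence some $\psi_j$ makes all nodes of height $j$ good.

The algorithm finds $\psi_1,\dots,\psi_D$ in turn, each by trying all
$2^{3\nu}=n^{O(1)}$ possibilities. By \eqref{eq:PQ}, a good node keeps
fewer than $4\Gamma\Lambda$ segments for each pair of states. So all
lists have polynomial size, and the running time is polynomial.

We now bound the size of the code. When $Q_J>1$, the argument above
exhibits at least $Q_J\Lambda/2$ distinct numbers smaller than
$R_{J_1}R_{J_2}$. Therefore every internal node satisfies
$R_J\leq(1+2/\Lambda)R_{J_1}R_{J_2}/Q_J$. Using \eqref{eq:PQ} at the
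root,
\[ R_{[n]}\leq\Big(1+\frac2\Lambda\Big)^n\frac{n!}{P_{[n]}}
\leq4\Gamma\Lambda\,\frac{n!}{V(n,r)}. \]
There are $2^{3\nu D}=n^{O(\log n)}$ sequences of hash functions, which
proves the first part.

For the second part, \eqref{eq:half} shows that, for each $f$, a random
sequence makes all nodes good with probability at least $\frac12$. The
probability that some $f$ has no such sequence in the list is thus at
most $n!\,2^{-n^2}$. The algorithm tries the sequences one by one,
abandoning a sequence at the first node that is not good. The size of
the code is at most $n^2R_{[n]}$.
\end{IEEEproof}

\section{Discussion}\label{sec:disc}

We have shown that, for covering codes in the $\ell_\infty$-metric,
explicitness and a linear-time algorithm cost nothing in rate, whatever
the radius. The results are asymptotic. The constant $\gamma$ that our
proof gives is very small, and so are the exponents $c$. We do not claim
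an improvement over \cite{KarSch18} at practical lengths.

Several questions remain. Theorem~\ref{th:poly} uses randomness only to
estimate permanents. A deterministic approximation scheme for those
permanents would make it deterministic for all radii. In
Theorem~\ref{th:small}, the only super-polynomial factor comes from
choosing $\log n$ hash functions, and an explicit short list of
sequences would remove it.

The largest remaining gap is for a radius linear in $n$. There the
greedy codes have excess $O(\log n)$, while ours have excess
$O(n^{1-c})$. We do not know whether polylogarithmic excess is
compatible with a polynomial-time covering-codeword algorithm in this
range.

\begin{thebibliography}{99}

\bibitem{Ari09} E.~Ar{\i}kan, ``Channel polarization: A method for
constructing capacity-achieving codes for symmetric binary-input
memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.

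\bibitem{CamWan05} P.~J. Cameron and I.~M. Wanless, ``Covering radius
for sets of permutations,'' \emph{Discrete Math.}, vol.~293, 2005.

\bibitem{FarSchBru16} F.~Farnoud (Hassanzadeh), M.~Schwartz, and
J.~Bruck, ``Bounds for permutation rate-distortion,'' \emph{IEEE Trans.
Inf. Theory}, vol.~62, 2016.

\bibitem{For66} G.~D. Forney, Jr., \emph{Concatenated Codes}. MIT Press,
1966.

\bibitem{GroLovSch88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver,
\emph{Geometric Algorithms and Combinatorial Optimization}. Springer,
1988.

\bibitem{GurXia15} V.~Guruswami and P.~Xia, ``Polar codes: Speed of
polarization and polynomial gap to capacity,'' \emph{IEEE Trans. Inf.
Theory}, vol.~61, 2015.

\bibitem{HasAliUrb14} S.~H. Hassani, K.~Alishahi, and R.~L. Urbanke,
``Finite-length scaling for polar codes,'' \emph{IEEE Trans. Inf.
Theory}, vol.~60, 2014.

\bibitem{JerSinVig04} M.~Jerrum, A.~Sinclair, and E.~Vigoda, ``A
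polynomial-time approximation algorithm for the permanent of a matrix
with nonnegative entries,'' \emph{J. ACM}, vol.~51, 2004.

\bibitem{JiaMatSchBru09} A.~Jiang, R.~Mateescu, M.~Schwartz, and
J.~Bruck, ``Rank modulation for flash memories,'' \emph{IEEE Trans. Inf.
Theory}, vol.~55, 2009.

\bibitem{KarSch18} R.~Karni and M.~Schwartz, ``Infinity-norm permutation
covering codes from cyclic groups,'' \emph{IEEE Trans. Inf. Theory},
vol.~64, pp.~5219--5230, 2018.

\bibitem{KeeKu06} P.~Keevash and C.~Y. Ku, ``A random construction for
permutation codes and the covering radius,'' \emph{Des. Codes
Cryptogr.}, vol.~41, 2006.

\bibitem{KorUrb10} S.~B. Korada and R.~L. Urbanke, ``Polar codes are
optimal for lossy source coding,'' \emph{IEEE Trans. Inf. Theory},
vol.~56, 2010.

\bibitem{Lov75} L.~Lov\'asz, ``On the ratio of optimal integral and
fractional covers,'' \emph{Discrete Math.}, vol.~13, 1975.

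\bibitem{Nis92} N.~Nisan, ``Pseudorandom generators for space-bounded
computation,'' \emph{Combinatorica}, vol.~12, 1992.

\bibitem{Sch09} M.~Schwartz, ``Efficiently computing the permanent and
Hafnian of some banded Toeplitz matrices,'' \emph{Linear Algebra Appl.},
vol.~430, 2009.

\bibitem{SchVon17} M.~Schwartz and P.~O. Vontobel, ``Improved lower
bounds on the size of balls over permutations with the infinity
metric,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.

\bibitem{Sle65} D.~Slepian, ``Permutation modulation,'' \emph{Proc.
IEEE}, vol.~53, 1965.

\bibitem{Sri24} S.~M. Sriramu, R.~Barsz, E.~Polito, and A.~B. Wagner,
``Fast channel simulation via error-correcting codes,'' in \emph{Advances
in Neural Information Processing Systems}, 2024.

\bibitem{Ste74} S.~K. Stein, ``Two combinatorial covering theorems,''
\emph{J. Combin. Theory Ser. A}, vol.~16, 1974.

\bibitem{TamSch10} I.~Tamo and M.~Schwartz, ``Correcting
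limited-magnitude errors in the rank-modulation scheme,'' \emph{IEEE
Trans. Inf. Theory}, vol.~56, 2010.

\bibitem{Wag02} D.~Wagner, ``A generalized birthday problem,'' in
\emph{Advances in Cryptology (CRYPTO)}, 2002.

\bibitem{WanMazWor15} D.~Wang, A.~Mazumdar, and G.~W. Wornell,
``Compression in the space of permutations,'' \emph{IEEE Trans. Inf.
Theory}, vol.~61, 2015.

\bibitem{WeiZha19} X.~Wei and X.~Zhang, ``Covering radius of permutation
groups with infinity-norm,'' arXiv:1905.08098, 2019.

\end{thebibliography}

\end{document}
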